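\documentclass[a4paper,10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}_2}
\newcommand{\abs}[1]{\left\lvert{#1}\right\rvert}
\newcommand{\scprod}[2]{\left\langle{#1},{#2}\right\rangle}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{mainthmA}{Theorem A}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Returns of a disc and irrational rotation factors]{Returns of a disc and irrational rotation factors: a short proof of a theorem of Kocsard}
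\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Kocsard proved that a homeomorphism of the $2$-torus which has small wandering domains and is not eventually annular factors onto an irrational circle rotation exactly when its rotational deviations are bounded in some rational direction. We give a short, self-contained proof, based on the returns of small discs around one well chosen non-wandering point. Its only tools are Baire's theorem and the fact that an essential loop separates the ends of an annulus.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The purpose of this note is to give an elementary proof of Kocsard's criterion \cite{Koc} for a homeomorphism $f$ of $\T^2=\R^2/\Z^2$ to have an \emph{irrational circle factor}. By this we mean a continuous surjection $h\colon\T^2\to\T=\R/\Z$ such that $h\circ f=h+\alpha$ for some irrational $\alpha$.

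Such a factor forces all lifted orbits to advance at a common speed in some rational direction, up to a bounded error. For minimal maps the converse follows from the theorem of Gottschalk and Hedlund \cite{GH}. J\"ager \cite[Theorem C]{Jag} established it for conservative totally irrational pseudo-rotations with bounded deviations in all directions. J\"ager and Tal \cite[Theorem 1.1]{JT} extended it to area-preserving maps that are not eventually annular, and gave a counterexample in the annular setting. Kocsard showed by examples that large wandering domains are a second obstruction \cite[\S 3]{Koc}, and proved that there is no other (see \S\ref{sec:definitions} for the terminology):

\begin{mainthmA}[Kocsard]
  Let $f$ be a homeomorphism of $\T^2$ which has small wandering domains and is not eventually annular. Then $f$ has an irrational circle factor if and only if there is $v\in\R^2\setminus\{0\}$ of rational slope with the following property: for every lift $\tilde f\colon\R^2\to\R^2$ of $f$ there are $\rho\in\R\setminus\Q$ and $C>0$ such that
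  \begin{equation}
    \label{eq:deviations}
    \abs{\scprod{\tilde f^n(z)-z}{v}-n\rho}\leq C,
    \quad\forall z\in\R^2,\ \forall n\in\Z.
  \end{equation}
\end{mainthmA}

In \cite{Koc} the map is also assumed to preserve orientation. We will not need this.

The proofs in \cite{Jag,JT,Koc} construct a family of annular continua permuted by the dynamics, and their main task is to show that these continua are pairwise disjoint. Both \cite{JT} and \cite{Koc} use Brouwer's translation theorem, and need two different arguments according to whether the deviations in the transverse direction are bounded or not. To accommodate wandering points, \cite{Koc} also studies the non-wandering set of a three-dimensional skew-product. Recently Corr\^ea and Kocsard \cite{CK} removed the hypothesis on wandering domains in the Dehn twist classes, combining J\"ager's circloids with estimates of Passeggi and Sambarino \cite{PS}. Their theorem does not cover the identity class, and we do not reprove it here.

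The proof below uses no invariant family of continua, no skew-product, no fixed point theorem and no information on transverse deviations. It treats all isotopy classes together.

\subsection{Strategy of the proof}
\label{sec:strategy}

Take $v$ vertical. Each lift $g$ of an iterate of $f$ moves points vertically by an amount $\tau(g)\in\Z+\rho\Z$, up to a bounded error. We look for a continuous function $H\colon\R^2\to\R$ with $H\circ g=H+\tau(g)$ for all $g$. There are three steps.

First, Baire's theorem gives a non-wandering point such that, for a small disc $B$ around it, $gB$ can meet $B$ only if $\tau(g)$ is small (Lemma~\ref{lem:point}). This is the only use of the hypothesis on wandering domains. Second, since $f$ is not eventually annular, some product of these returns is a non-trivial horizontal translation. Reordering the factors, or passing to a commutator, keeps $\tau$ small on all partial products. The resulting chain of discs contains a curve which goes around the torus at almost constant $\tau$ (Proposition~\ref{pro:curve}). Third, the position of a point relative to the images of this curve gives two approximations of $H$, one lower and one upper semicontinuous. They have a common uniform limit as $B$ shrinks (\S\ref{sec:construction}).

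Several ingredients come from earlier work. The semicontinuous function in the first step is the one J\"ager uses in the minimal case \cite[\S 2]{Jag}. The passage from a small wandering domain to its boundary appears in \cite[Proposition 2.8]{Koc}. Lemma~\ref{lem:horizontal} is a variant of the theory of essential points of Koropecki and Tal \cite{KT}; compare \cite[Proposition 2.11]{Koc}. The ideas of building essential curves from iterates of a disc, and of reading the factor off the position of a point among separating sets, are taken from \cite{Jag,JT}. The reordering is the one-dimensional case of Steinitz's rearrangement lemma. The simplification comes from controlling $\tau$ on \emph{all} returns of the disc at the outset, which reduces the second step to a little algebra. No result of the papers just cited is used in the proof.

\section{Preliminaries and notations}
\label{sec:preliminaries}

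We write $\pi\colon\R^2\to\T^2$ for the quotient map, $\pr$ for the second coordinate on $\R^2$, and $T_w$ for the translation by $w\in\R^2$. We put $T:=T_{(1,0)}$. Composition and evaluation of maps are often denoted by juxtaposition. A \emph{disc} is an open round disc.

\subsection{Two topological facts}
\label{sec:facts}

The following facts are classical.

\smallskip
\noindent\textbf{(F1)} \emph{A lower semicontinuous real function $\varphi$ on a nonempty complete metric space has a point of continuity.}

Indeed, every point of discontinuity lies in the boundary of one of the open sets $\{\varphi>r\}$ with $r\in\Q$. These boundaries are nowhere dense, so Baire's theorem applies.

\smallskip
Given $w\in\R^2\setminus\{0\}$, a \emph{$w$-periodic curve} is a set $\gamma=\bigcup_{i\in\Z}T_w^i(\sigma)$, where $\sigma$ is the image of a path from some point $z$ to $z+w$. It is closed and lies in a strip parallel to $w$. It need not be simple.

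\smallskip
\noindent\textbf{(F2)} \emph{Let $\gamma$ be a $w$-periodic curve and $\lambda\neq0$ a linear form with $\lambda(w)=0$. If $\abs{\lambda}\leq M$ on $\gamma$, then the half-planes $\{\lambda>M\}$ and $\{\lambda<-M\}$ lie in different connected components of $\R^2\setminus\gamma$.}

Indeed, $\gamma$ projects to a homotopically non-trivial loop in the annulus $\R^2/\Z w$, and such a loop separates the two ends.

\subsection{Annularity and wandering domains}
\label{sec:definitions}

A homeomorphism $f$ of $\T^2$ is \emph{annular} if it has a lift $\tilde f$ such that, for some $w\neq0$ of rational slope, $\langle\tilde f^n(z)-z,w\rangle$ is bounded uniformly in $z\in\R^2$ and $n\in\Z$. It is \emph{eventually annular} if $f^N$ is annular for some $N\geq1$.

A point is \emph{non-wandering} if each of its neighborhoods $V$ meets $f^n(V)$ for some $n\neq0$. These points form a nonempty compact invariant set $\Omega(f)$, and we put $\widetilde\Omega:=\pi^{-1}(\Omega(f))$. A \emph{wandering domain} is a connected component of $\T^2\setminus\Omega(f)$. As in \cite{Koc}, $f$ has \emph{small wandering domains} if the components of $\pi^{-1}(W)$ are bounded for every wandering domain $W$ and, for each $\delta>0$, only finitely many wandering domains have diameter at least $\delta$.

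\begin{lemma}
  \label{lem:domains}
  If $f$ has small wandering domains and $\delta>0$, then a bounded subset of $\R^2$ meets only finitely many components of $\R^2\setminus\widetilde\Omega$ of diameter at least $\delta$.
\end{lemma}

\begin{proof}
  The components over a given wandering domain $W$ are integer translates of one bounded set, so a bounded set meets finitely many of them. All but finitely many $W$ have diameter less than $\min\{\delta,1/4\}$, and the components over such a $W$ are isometric to $W$.
\end{proof}

\subsection{The group of lifts}
\label{sec:group}

Suppose that $f$ is not eventually annular and satisfies \eqref{eq:deviations}. Rescale $v$ to a primitive integer vector, and conjugate $f$ by a matrix of $\SL(2,\Z)$ whose second row is $v$. This affects neither the properties defined in \S\ref{sec:definitions} nor the existence of an irrational circle factor. So we may assume, with new constants $\rho\in\R$ and $C>0$, that
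\begin{equation}
  \label{eq:vertical}
  \abs{\pr\big(\tilde f^n(z)-z\big)-n\rho}\leq C,
  \quad\forall z\in\R^2,\ \forall n\in\Z.
\end{equation}
Let $A\in\GL(2,\Z)$ be the matrix such that $\tilde fT_w=T_{Aw}\tilde f$ for $w\in\Z^2$. The case $n=1$ of \eqref{eq:vertical} gives $\pr\circ A=\pr$, so
\begin{equation}
  \label{eq:matrix}
  A=\begin{pmatrix}\pm1&k\\0&1\end{pmatrix}\quad\text{for some }k\in\Z.
\end{equation}

Let $G$ be the group of all lifts of all the maps $f^n$, $n\in\Z$. It preserves $\widetilde\Omega$. Since $f$ is not eventually annular, it has infinite order, so each element of $G$ is uniquely written as $T_{(p,q)}\tilde f^n$ with $p,q,n\in\Z$. Define
\[
  \tau\colon G\to\R,\qquad \tau\big(T_{(p,q)}\tilde f^n\big):=q+n\rho.
\]
This is a homomorphism by \eqref{eq:matrix}, and \eqref{eq:vertical} becomes
\begin{equation}
  \label{eq:tau}
  \abs{\pr(gz-z)-\tau(g)}\leq C,\quad\forall z\in\R^2,\ \forall g\in G.
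\end{equation}
If a lift $g$ of $f^n$ with $n\geq1$ had $\tau(g)=0$, then \eqref{eq:tau}, applied to the powers of $g$, would make $f^n$ annular. Hence the rescaled number $\rho$ is still irrational, $\tau(G)=\Z+\rho\Z$ is dense in $\R$, and
\begin{equation}
  \label{eq:kernel}
  \ker\tau=\{T^m: m\in\Z\}.
\end{equation}

\begin{lemma}
  \label{lem:free}
  If $g\in G$ preserves a nonempty bounded set, then $g=\id$.
\end{lemma}

\begin{proof}
  By \eqref{eq:tau} the numbers $\tau(g^i)=i\tau(g)$ are bounded, so $\tau(g)=0$. Thus $g$ is a translation by \eqref{eq:kernel}, and it has a bounded orbit.
\end{proof}

\section{Returns of a disc}
\label{sec:returns}

In this section $f$, $G$ and $\tau$ are as in \S\ref{sec:group}. Nothing is assumed about wandering domains. The set of \emph{returns} of a disc $B\subset\R^2$ is
\[
  S(B):=\{g\in G: gB\cap B\neq\emptyset\}.
\]
It is closed under inversion. For $s_1,s_2,\ldots\in S(B)$, consecutive sets in the \emph{chain}
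\begin{equation}
  \label{eq:chain}
  B,\quad s_1B,\quad s_1s_2B,\quad s_1s_2s_3B,\quad\ldots
\end{equation}
intersect. So the union of a chain, finite or infinite, is open and connected.

\begin{definition}
  A point $z_0\in\R^2$ has \emph{small returns} if for every $\eps>0$ there is a disc $B$ centered at $z_0$ such that $\abs{\tau}<\eps$ on $S(B)$.
\end{definition}

For the rest of the section we assume that $z_0\in\widetilde\Omega$ has small returns, and $B$ denotes any disc centered at $z_0$.

\begin{lemma}
  \label{lem:positive}
  The function $\tau$ takes arbitrarily small positive values on $S(B)$.
\end{lemma}

\begin{proof}
  Given $\eps>0$, take a concentric disc $B'\subset B$ with $\abs\tau<\eps$ on $S(B')$. Since $\pi(z_0)$ is non-wandering, $S(B')$ contains a lift $s$ of $f^n$ for some $n\neq0$. Then $0<\abs{\tau(s)}<\eps$, and both $s$ and $s^{-1}$ belong to $S(B)$.
\end{proof}

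\begin{lemma}
  \label{lem:horizontal}
  The group $\Lambda$ generated by $S(B)$ contains $T^m$ for some $m\neq0$.
\end{lemma}

\begin{proof}
  Suppose it does not. We will show that $f$ is eventually annular.

  By \eqref{eq:kernel}, $\tau$ is injective on $\Lambda$, so $\Lambda$ is abelian. By Lemma~\ref{lem:positive}, $\tau(\Lambda)$ is not cyclic, so it has finite index in $\Z+\rho\Z\cong\Z^2$. It therefore contains $N$ and $N\rho$ for some even $N>0$. That is, $\Lambda$ contains a translation $T_{(p,N)}$ and a lift $g$ of $f^N$. The map $g$ commutes with $T_{(p,N)}$ because $\Lambda$ is abelian, and with $T$ by \eqref{eq:matrix} because $N$ is even. Hence $g-\id$ is periodic under a lattice, and so it is bounded.

  The open set $U:=\bigcup_{a\in\Lambda}aB$ is $\Lambda$-invariant, and it is connected by \eqref{eq:chain}. Moreover,
  \[
    T^jU\cap U=\emptyset,\quad\forall j\neq0.
  \]
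  Indeed, if $T^jaB$ meets $bB$ with $a,b\in\Lambda$, then $b^{-1}T^ja\in S(B)$, so $T^j\in\Lambda$.

  Put $\lambda(x,y):=x-py/N$, so that $\lambda\circ T=\lambda+1$. A path in $U$ from $z_0$ to $z_0+(p,N)$ generates a $(p,N)$-periodic curve $\ell\subset U$, and $\abs\lambda\leq M$ on $\ell$ for some $M$. If two values of $\lambda$ on $U$ differed by more than $2M+2$, then some $T^jU$ with $j\neq0$ would meet both $\{\lambda>M\}$ and $\{\lambda<-M\}$. This contradicts (F2), since $T^jU$ is connected and misses $\ell$. So, after enlarging $M$, we have $\abs\lambda\leq M$ on $U$.

  Let $R$ be the component of $\R^2\setminus\overline U$ which contains $\{\lambda>M\}$. By (F2), $R\subset\{\lambda\geq-M\}$. Since $gU=U$ and $g-\id$ is bounded, $gR=R$. Given $z\in\R^2$, choose $j\in\Z$ with $M<\lambda(z)+j\leq M+1$. Then $T^jg^nz=g^nT^jz\in R$ for all $n$, and hence
  \[
    \lambda(g^nz-z)\geq-2M-1,\quad\forall z\in\R^2,\ \forall n\in\Z.
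  \]
  Replacing $(z,n)$ by $(g^nz,-n)$ gives the upper bound $2M+1$. So $f^N$ is annular, a contradiction.
\end{proof}

We now come to the main result of the section.

\begin{proposition}
  \label{pro:curve}
  If $\abs\tau<\eps$ on $S(B)$, then the set
  \[
    V(B,\eps):=\bigcup\big\{gB: g\in G,\ \abs{\tau(g)}<2\eps\big\}
  \]
  contains an $(m,0)$-periodic curve, for some integer $m\neq0$.
\end{proposition}

\begin{proof}
  It suffices to find $s_1,\ldots,s_r\in S(B)$ and $m\neq0$ such that
  \begin{equation}
    \label{eq:word}
    s_1\cdots s_r=T^m,\qquad
    \abs{\tau(s_1\cdots s_j)}<2\eps\quad\text{for }1\leq j\leq r.
  \end{equation}
  The union of the chain \eqref{eq:chain} then lies in $V(B,\eps)$ and contains a path from $z_0$ to $z_0+(m,0)$. As $V(B,\eps)$ is $T$-invariant, it contains the periodic curve generated by this path.

  If two elements $s,t\in S(B)$ do not commute, then $sts^{-1}t^{-1}$ is a non-trivial element of $\ker\tau$. On its partial products $\tau$ takes the values $\tau(s)$, $\tau(s)+\tau(t)$, $\tau(t)$ and $0$, so \eqref{eq:word} holds.

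  If all elements of $S(B)$ commute, use Lemma~\ref{lem:horizontal} to write some $T^m\neq\id$ as a product of them. The values of $\tau$ on the factors add up to zero, and we may take the factors in any order. Choose them one at a time. Whenever the sum of the values chosen so far is nonzero, take next a factor whose value has the opposite sign. One is available because the total is zero. All partial sums then lie in $(-\eps,\eps)$, so \eqref{eq:word} holds.
\end{proof}

\section{Proof of Theorem A}
\label{sec:proof}

The necessity of \eqref{eq:deviations} is well known \cite[Lemma 3.1]{JT}, and we recall the argument. Let $h\circ f=h+\alpha$ with $\alpha$ irrational, and let $H\colon\R^2\to\R$ be a lift of $h$. There is $v\in\Z^2$ such that $\psi:=H-\scprod{\cdot}{v}$ is $\Z^2$-periodic, hence bounded. For any lift $\tilde f$, the continuous function $H\circ\tilde f-H$ takes values in $\alpha+\Z$, so it is an irrational constant $\rho$. Therefore
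\[
  \scprod{\tilde f^n(z)-z}{v}-n\rho=\psi(z)-\psi\big(\tilde f^n(z)\big)
\]
is uniformly bounded. Since $\rho\neq0$, this also shows that $v\neq0$.

For sufficiency, assume \eqref{eq:deviations} and normalize $f$ as in \S\ref{sec:group}. The wandering domains enter only through the following lemma.

\begin{lemma}
  \label{lem:point}
  If $f$ has small wandering domains, then some point $z_0\in\widetilde\Omega$ has small returns.
\end{lemma}

We first construct the factor from such a point, and then prove the lemma.

\subsection{The construction of the semi-conjugacy}
\label{sec:construction}

Choose discs $B_1\supset B_2\supset\cdots$ centered at $z_0$ with $\abs\tau<1/n$ on $S(B_n)$. The sets $V_n:=V(B_n,1/n)$ decrease with $n$. Let $\gamma_n\subset V_n$ be a curve given by Proposition~\ref{pro:curve}. It lies in a horizontal strip. Let $U_n^+$ and $U_n^-$ be the components of $\R^2\setminus\gamma_n$ which contain the half-planes above and below this strip, respectively. They are open, their boundaries lie in $\gamma_n$, and they are disjoint by (F2).

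\begin{lemma}
  \label{lem:cover}
  Let $m,n\geq N\geq 1$ and $a,b\in G$. If $\tau(b)-\tau(a)>5/N$, then
  \[
    aU_m^+\cup bU_n^-=\R^2.
  \]
\end{lemma}

\begin{proof}
  We claim that, for every $i\geq N$ and $g\in G$,
  \begin{equation}
    \label{eq:sides}
    \tau(g)>5/N\ \Rightarrow\ gV_N\subset U_i^+,\qquad
    \tau(g)<-5/N\ \Rightarrow\ gV_N\subset U_i^-.
  \end{equation}
  In the first case $gV_N$ is a union of sets $cB_N$ with $\tau(c)>3/N$. Fix such a $c$, and use Lemma~\ref{lem:positive} to choose $s\in S(B_N)$ with $\tau(s)>0$. The set $E:=\bigcup_{j\geq0}cs^jB_N$ is connected, and $\pr$ is unbounded above on it by \eqref{eq:tau}. Also, $E$ misses $V_N$. Indeed, if $cs^jB_N$ met $dB_N$ with $\abs{\tau(d)}<2/N$, then $d^{-1}cs^j$ would be an element of $S(B_N)$ on which $\tau$ exceeds $1/N$. Since $\gamma_i\subset V_N$, it follows that $cB_N\subset E\subset U_i^+$. The second case is symmetric, with $s^{-1}$ in place of $s$.

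  Applying \eqref{eq:sides} to $b^{-1}a$ and to $a^{-1}b$, we get
  \[
    \partial(aU_m^+)\subset aV_N\subset bU_n^-,\qquad
    \partial(bU_n^-)\subset bV_N\subset aU_m^+.
  \]
  So the nonempty open set $aU_m^+\cup bU_n^-$ is also closed, and it equals $\R^2$.
\end{proof}

For $z\in\R^2$ define
\[
  H_n(z):=\sup\{\tau(g): z\in gU_n^+\},\qquad
  K_n(z):=\inf\{\tau(g): z\in gU_n^-\},
\]
where $g$ ranges over $G$. By \eqref{eq:tau}, the point $g^{-1}z$ lies in $U_n^+$ when $\tau(g)$ is sufficiently negative, and in $U_n^-$ when $\tau(g)$ is sufficiently positive. So both functions are finite. Since $U_n^\pm$ are open, $H_n$ is lower semicontinuous and $K_n$ is upper semicontinuous. Since $\tau$ is a homomorphism,
\begin{equation}
  \label{eq:equivariance}
  H_n\circ g=H_n+\tau(g),\quad\forall g\in G.
\end{equation}
We claim that
\begin{equation}
  \label{eq:cauchy}
  \abs{H_m(z)-K_n(z)}\leq5/N,\quad\forall z\in\R^2,\ \forall m,n\geq N.
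\end{equation}
Suppose that $K_n(z)-H_m(z)>5/N$. By density of $\tau(G)$ there are $a,b\in G$ with $\tau(a)>H_m(z)$, $\tau(b)<K_n(z)$ and $\tau(b)-\tau(a)>5/N$. Then $z\notin aU_m^+\cup bU_n^-$, contrary to Lemma~\ref{lem:cover}. Suppose instead that $H_m(z)-K_n(z)>5/N$. Then $z\in bU_m^+\cap aU_n^-$ for some $a,b\in G$ with $\tau(b)-\tau(a)>5/N$. So $z\notin aU_n^+\cup bU_m^-$, again contrary to Lemma~\ref{lem:cover}. This proves \eqref{eq:cauchy}.

By \eqref{eq:cauchy}, the sequences $(H_n)$ and $(K_n)$ converge uniformly to the same function $H$. It is both lower and upper semicontinuous, hence continuous. By \eqref{eq:equivariance},
\[
  H\circ T_{(p,q)}=H+q\quad\text{for }(p,q)\in\Z^2,\qquad H\circ\tilde f=H+\rho.
\]
Thus $H$ maps onto $\R$ and induces a continuous surjection $h\colon\T^2\to\T$ with $h\circ f=h+\rho$. This is the required factor.

\subsection{A point with small returns}
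\label{sec:point}

It remains to find the point $z_0$.

\begin{proof}[Proof of Lemma~\ref{lem:point}]
  The function
  \[
    \varphi(z):=\sup_{g\in G}\big(\pr(gz)-\tau(g)\big)
  \]
  is finite by \eqref{eq:tau}, is lower semicontinuous, and satisfies $\varphi\circ g=\varphi+\tau(g)$ for all $g\in G$. By (F1), its restriction to the nonempty closed set $\widetilde\Omega$ has a point of continuity $z_0$.

  Suppose that $z_0$ does not have small returns. Then there are $\eps>0$, $z_j\in\R^2$ and $g_j\in G$ such that
  \begin{equation}
    \label{eq:bad}
    z_j\to z_0,\qquad g_jz_j\to z_0,\qquad\abs{\tau(g_j)}\geq\eps.
  \end{equation}
  No sequence of points of $\widetilde\Omega$ can satisfy \eqref{eq:bad}, since for such a sequence $\tau(g_j)=\varphi(g_jz_j)-\varphi(z_j)\to0$. So, after discarding finitely many terms, each $z_j$ lies in a component $W_j$ of $\R^2\setminus\widetilde\Omega$. The set $g_jW_j$ is a component too.

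  Assume first that the diameters of $W_j$ and $g_jW_j$ are all bounded away from zero. By Lemma~\ref{lem:domains}, we may pass to a subsequence along which $W_j=W_1$ and $g_jW_j=g_1W_1$. Then $g_1^{-1}g_j$ preserves the bounded set $W_1$, so $g_j=g_1$ by Lemma~\ref{lem:free}. Now \eqref{eq:bad} gives $g_1z_0=z_0$, so $g_1=\id$ by the same lemma. This contradicts $\abs{\tau(g_1)}\geq\eps$.

  Hence, along a subsequence, one of the two diameters tends to zero. Replacing $(z_j,g_j)$ by $(g_jz_j,g_j^{-1})$ if necessary, we may assume that $\diam(g_jW_j)\to0$. Since $z_0\notin W_j$, the segment from $z_j$ to $z_0$ contains a point $z_j'\in\partial W_j\subset\widetilde\Omega$. Then $z_j'\to z_0$ and
  \[
    \lVert g_jz_j'-g_jz_j\rVert\leq\diam(g_jW_j)\to0.
  \]
  So the points $z_j'\in\widetilde\Omega$ satisfy \eqref{eq:bad}, which we saw is impossible. This proves the lemma, and with it Theorem A.
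\end{proof}

\begin{remark}
  The argument also gives a criterion with no hypothesis on wandering domains. Let $f$ satisfy \eqref{eq:vertical} and not be eventually annular. Then there is a continuous $H$ with $H\circ g=H+\tau(g)$ for all $g\in G$ if and only if some point of $\widetilde\Omega$ has small returns. Sufficiency was shown in \S\ref{sec:construction}. Conversely, if $H$ exists, then $\abs\tau$ is bounded on $S(B)$ by the oscillation of $H$ on $B$, so every point has small returns.
\end{remark}

\end{document}
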